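\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Real-analytic metrics and the elastic Dirichlet-to-Neumann map]
{Determination of a real-analytic metric by the elastic Dirichlet-to-Neumann map without symbol calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
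We give a short proof of G.~Liu's theorem that the elastic Dirichlet-to-Neumann map $\Xi_g$ determines a real-analytic metric $g$ up to isometry. Instead of computing the full symbol of $\Xi_g$, we test the elastic energy on one family of waves, modelled on gradients of harmonic functions. A single calculation, in which the Lam\'e constant $\lambda$ plays no part, gives all normal derivatives of the metric. The isometry is then continued from the boundary together with the solutions of the Lam\'e system. The topological, convexity and extendability hypotheses of the original theorem are not needed, nor is its cubic condition on the Lam\'e constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\bar\Omega,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$, with interior $\Omega$, nonempty boundary $\partial\Omega$ and outward unit normal $\nu$. Fix constants with $\mu>0$ and $\lambda+2\mu>0$. The strain $\Def_g u$ of a vector field $u$ is half the Lie derivative of $g$ along $u$. The Lam\'e operator and the boundary traction are
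\begin{align*}
\LL_gu&=\dv\big(2\mu\Def_g u+\lambda(\dv u)g\big)^{\#}
=-\mu\nabla^*\nabla u+(\lambda+\mu)\grad\dv u+\mu\Ric(u),\\
T_gu&=2\mu(\Def_g u)^{\#}\nu+\lambda(\dv u)\nu .
\end{align*}
The elastic Dirichlet-to-Neumann map is
\begin{equation}\label{dn}
\Xi_gf=T_gu_f,\qquad\text{where }\ \LL_gu_f=0\ \text{ in }\Omega,\quad u_f=f\ \text{ on }\partial\Omega .
\end{equation}
As in \cite{Liu}, to speak of $\Xi_g$ presupposes that this Dirichlet problem is uniquely solvable. We use only smooth data $f$.

The equality $\Xi_g=\Xi_{\tilde g}$ can be read literally, or componentwise in the boundary normal coordinates of each metric. We cover both readings by taking it to mean
\begin{equation}\label{equal}
\Xi_{\tilde g}J=J\,\Xi_g
\end{equation}
for some smooth automorphism $J$ of the bundle $T\bar\Omega|_{\partial\Omega}$ which is the identity on $T\partial\Omega$. The problem is whether \eqref{equal} forces $g$ and $\tilde g$ to be isometric.

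For the Laplacian of a real-analytic metric with $n\ge3$, the corresponding problem was solved by Lee and Uhlmann \cite{LU}, assuming $\pi_1(\bar\Omega,\partial\Omega)=0$ and either strong convexity or extendability. These assumptions were removed in \cite{LaU,LTU}. Liu \cite[Theorem 1.1]{Liu} solved the elastic problem for $n\ge2$ under the assumptions of \cite{LU}, provided that $\lambda+\mu>0$ and
\begin{equation}\label{cubic}
(n-1)\lambda^3+(4n-2)\lambda^2\mu+(n+5)\lambda\mu^2+(14-8n)\mu^3\ne0 .
\end{equation}
That proof factors $\LL_g$ into pseudodifferential operators, and finds the full symbol of $\Xi_g$ from a quadratic matrix equation and a sequence of Sylvester equations. Tan and Liu \cite{TL} put the symbol into a more compact form. From it Tan \cite{Tan} recovered the Taylor series of $g$ on the boundary without \eqref{cubic}, even for variable known coefficients with $\lambda+\mu\ge0$. This is the simplest earlier treatment of the boundary step known to us.

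We prove the following theorem, which contains Liu's. (The heat trace expansion, which is the other subject of \cite{Liu}, is a separate result and is not considered here.)

\begin{theorem}\label{main}
Let $\bar\Omega$ be a compact connected real-analytic manifold of dimension $n\ge2$ with nonempty real-analytic boundary, and let $\mu>0$, $\lambda+2\mu>0$. If $g$ and $\tilde g$ are real-analytic metrics on $\bar\Omega$ with $\Xi_g=\Xi_{\tilde g}$, then $g=\varrho^*\tilde g$ for a real-analytic diffeomorphism $\varrho$ of $\bar\Omega$ which fixes $\partial\Omega$ pointwise.
\end{theorem}

In particular, the Euclidean metric of any bounded domain with real-analytic boundary is determined up to isometry among real-analytic metrics; this contains \cite[Corollary 1.2]{Liu}.

The proof rests on two ideas.

i) In a flat half-space the gradient of the harmonic function $e^{ix'\cdot\xi-|\xi|x_n}$ solves the Lam\'e system for every $\lambda$ and $\mu$. It is divergence free and its strain has rank one. When the metric is changed by $x_n^kh$, with $h$ tangential, the energy of this wave changes to leading order by a positive multiple of
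\[
|\xi|^2\tr h+h(\xi,\xi),
\]
whatever $k\ge1$ is. This quadratic form determines $h$ in every dimension.

ii) A local isometry which carries every solution for $g$ to the corresponding solution for $\tilde g$ is unique. Its analytic continuation is therefore single-valued and cannot reach the boundary from the interior. This replaces the extension theorem of \cite{LU} used in \cite{Liu}.

Boundary determination by oscillating data goes back to Kohn and Vogelius \cite{KV}. The approximate solutions of Section 2 are of the type used by Nakamura and Tanuma \cite{NT}, by Kang and Yun \cite{KY} for metrics, and by Lin and Nakamura \cite{LN} for the Lam\'e moduli. Like those authors, we insert them in an identity of Alessandrini's type \cite{Al}; see also \cite{ISSW} for boundary values in anisotropic elastodynamics. Identifying points through the values of solutions is the idea of the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}, which grew out of \cite{LaU,LTU}; see \cite{KLU,GK} for other systems. Continuation of isometries by exponential maps is classical \cite{My}. Our contribution is the computation i) and the short form of ii) for the Lam\'e system.

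\section{Lam\'e operator and oscillating solutions near the boundary}

\noindent{\bf 2.1. Standard facts.}
In Sections 2 and 3 the metrics need only be smooth. Vector fields may be complex, and $\langle\cdot,\cdot\rangle$ is the Hermitian product given by the metric. Green's formula reads
\begin{equation}\label{green}
\EE_g(u,w):=\int_\Omega\big(2\mu\langle\Def_gu,\Def_gw\rangle+\lambda\dv u\,\overline{\dv w}\,\big)dV
=\int_{\partial\Omega}\langle T_gu,w\rangle\,dS-\int_\Omega\langle\LL_gu,w\rangle\,dV .
\end{equation}
Since $\mu>0$ and $\lambda+2\mu>0$, the operator $-\LL_g$ is strongly elliptic. We quote two textbook results on such systems (see \cite[Chapter 5]{Ta} and \cite[Chapter 6]{Mo}).
\begin{itemize}
\item[(E1)] If the Dirichlet problem has at most one solution, then for smooth $F,f$ there is a solution $u\in C^\infty(\bar\Omega)$ of $\LL_gu=F$, $u|_{\partial\Omega}=f$. When $f=0$, it satisfies $\|u\|_{H^2}\le C\|F\|_{L^2}$.
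\item[(E2)] On an open set where $g$ is real-analytic, every $H^1_{\rm loc}$ weak solution of $\LL_gu=0$ is real-analytic.
\end{itemize}

\medskip
\noindent{\bf 2.2. The equation with frozen coefficients.}
The normal exponential map identifies a collar of $\partial\Omega$ with $\partial\Omega\times[0,\varepsilon)$. In the resulting coordinates $(x',t)$, where $t=x_n$, we have $g=dt^2+g_t$ with $g_t$ a metric on $\partial\Omega$. Put $e=\partial_t$, so that $e=-\nu$ on the boundary.

Let $U\subset\partial\Omega$ be a coordinate patch, $\psi$ a nonzero real linear function of the coordinates $x'$, and $\xi(x')$ its gradient for $g_0$. A dot denotes the complex \emph{bilinear} extension of $g(x',0)$. Set
\[
\tau=|\xi|,\qquad z=i\xi-\tau e,\qquad\text{so that}\qquad z\cdot z=0,\quad z\cdot\bar z=2\tau^2,\quad z\cdot e=-\tau .
\]
Let $\PP$ be the space of finite sums of terms $s^je^{-\tau(x')s}b(x')$, with $j\ge0$ and $b\in C_c^\infty(U;\mathbb C^n)$. With $D=i\xi+e\,\partial_s$, the frozen Lam\'e operator and traction are
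\[
L_0w=\mu(D\cdot D)w+(\lambda+\mu)D(D\cdot w),\qquad
T_0w=-\big(\mu\,\partial_sw+\mu D(w\cdot e)+\lambda(D\cdot w)e\big)\big|_{s=0}.
\]

\begin{lemma}\label{flat}
Let $\kappa=\frac{\lambda+\mu}{\lambda+3\mu}$. For $a\in C_c^\infty(U;\mathbb C^n)$ put $w_a=(a+csz)e^{-\tau s}$, where $c=\kappa(z\cdot a)/\tau$.
\begin{itemize}
\item[(a)] $L_0w_a=0$ and $T_0w_a=pa$ for a matrix $p(x')$. The largest eigenvalue of $p$ is $2\mu\tau$, and its eigenspace is $\mathbb Cz$.
\item[(b)] For each $F\in\PP$ there is $w\in\PP$ with $L_0w=F$ and $w|_{s=0}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $De^{-\tau s}=ze^{-\tau s}$, we have
\[
(D\cdot D)w_a=-2\kappa(z\cdot a)\,ze^{-\tau s},\qquad D\cdot w_a=(1-\kappa)(z\cdot a)\,e^{-\tau s}.
\]
Thus $L_0w_a=0$, because $2\mu\kappa=(\lambda+\mu)(1-\kappa)$. Substituting $w_a$ in $T_0$ gives
\[
pa=\mu\tau a-\mu(a\cdot e+c)z+\mu(1-2\kappa)(z\cdot a)e .
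\]
Hence $pz=2\mu\tau z$, and $pa=\mu\tau a$ if $a$ is orthogonal to $\xi$ and $e$. Using $z+2\tau e=-\bar z$, we also get $p\bar z=2\kappa\mu\tau\bar z$. These eigenvectors span $\mathbb C^n$, and $\kappa<1$.

(b) Write $\Delta_0=D\cdot D=\partial_s^2-\tau^2$ and $\Pi w=D(D\cdot w)$. We have $\Delta_0(Qe^{-\tau s})=(Q''-2\tau Q')e^{-\tau s}$ for polynomials $Q$ in $s$, so $\Delta_0$ maps $\PP$ onto $\PP$, by induction on the degree. From $\Pi^2=\Delta_0\Pi=\Pi\Delta_0$ we get Galerkin's identity
\[
L_0\big((\lambda+2\mu)\Delta_0-(\lambda+\mu)\Pi\big)=\mu(\lambda+2\mu)\Delta_0^2 .
\]
So $L_0w=F$ has a solution in $\PP$. Subtract $w_a$ with $a=w|_{s=0}$.
\end{proof}

\noindent{\bf 2.3. Approximate solutions.}
Let $N$ be a large parameter and $s=Nt$. For $w\in\PP$ write $[w]=e^{iN\psi(x')}w(x',Nt)$. By $\OO(N^j)$ we denote a quantity which vanishes for $x'$ outside a fixed compact subset of $U$ and is bounded by $CN^je^{-\delta s}$, with $C,\delta>0$ independent of $N$. Note that $t\,\OO(N^j)=\OO(N^{j-1})$. Fix $\eta\in C_c^\infty([0,\varepsilon))$ equal to $1$ near $0$.

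\begin{proposition}\label{wave}
Let $a\in C_c^\infty(U;\mathbb C^n)$, $f=e^{iN\psi}a$ and $M\ge1$. There are $w_0=w_a$ and $w_1,\dots,w_M\in\PP$, independent of $N$, such that $v=\eta(t)\sum_{j=0}^MN^{-j}[w_j]$ satisfies
\begin{equation}\label{approx}
v|_{\partial\Omega}=f,\qquad \|\LL_gv\|_{L^2(\Omega)}+\|\Xi_gf-T_gv\|_{L^2(\partial\Omega)}=O(N^{1-M}).
\end{equation}
Moreover,
\begin{equation}\label{limit}
N^{-1}e^{-iN\psi}\,\Xi_g(e^{iN\psi}a)\longrightarrow pa\quad\text{in }L^2(U)\ \text{ as }N\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $\alpha<n$ we have $\partial_\alpha[w]=[iN(\partial_\alpha\psi)w+\partial_\alpha w]$, while $\partial_t[w]=N[\partial_sw]$ and $t[w]=N^{-1}[sw]$. The space $\PP$ is preserved by $\partial_\alpha$, by $\partial_s$, and by multiplication by $s$ or by smooth functions of $x'$. Taylor expansion in $t$ of the coefficients of $\LL_g$ therefore gives
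\[
\LL_g[w]=\sum_{j=0}^MN^{2-j}[L_jw]+\OO(N^{1-M}),
\]
with $L_0$ as above and some linear maps $L_j:\PP\to\PP$, whose form is irrelevant. By Lemma \ref{flat}(b) we can solve successively
\[
L_0w_j=-\sum_{l=1}^jL_lw_{j-l},\qquad w_j|_{s=0}=0\qquad(1\le j\le M).
\]
Terms containing derivatives of $\eta$ are exponentially small, so $\LL_gv=\OO(N^{1-M})$. By (E1), $\|u_f-v\|_{H^2}=O(N^{1-M})$, and the trace theorem gives \eqref{approx}. Finally $T_gv=Ne^{iN\psi}T_0w_a+O(1)$, which gives \eqref{limit}.
\end{proof}

\section{Determining the Taylor series of the metric on the boundary}

Objects belonging to $\tilde g$ carry a tilde. Each metric is written in its own boundary normal coordinates, as $dt^2+g_t$ and $dt^2+\tilde g_t$ on $\partial\Omega\times[0,\varepsilon)$.

\begin{proposition}\label{jet}
If the smooth metrics $g,\tilde g$ satisfy \eqref{equal}, then $Je=\tilde e$, and $g_t-\tilde g_t$ vanishes to infinite order at $t=0$.
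\end{proposition}

\begin{proof}
\emph{Step 1. Order zero.} By \eqref{equal} and \eqref{limit}, $\tilde pJ=Jp$. Comparing the largest eigenvalues gives $\tau=\tilde\tau$ for every $\psi$, that is, $g_0=\tilde g_0$. Comparing their eigenspaces gives $i\xi-\tau Je=\beta(i\xi-\tau\tilde e)$ for some $\beta\in\mathbb C$. Since $\xi$ and $\tilde e$ are linearly independent, the imaginary part of this equation forces $\beta=1$. So $Je=\tilde e$. In the coordinates $(x',t)$, therefore, $J$ is the identity matrix and $\Xi_g$, $\Xi_{\tilde g}$ are the same operator.

Now let $k\ge1$, and suppose that
\[
\tilde g_t-g_t=t^k\big(h+O(t)\big)
\]
for a symmetric tensor $h$ on $\partial\Omega$, which we extend by $h(e,\cdot)=0$. By induction it suffices to show that $h=0$.

\smallskip
\emph{Step 2. The two energies nearly agree.} Take a real $\chi\in C_c^\infty(U)$. Apply Proposition \ref{wave} to each metric, with $a=\chi z$ and $M=k+1$. We obtain fields $v,\tilde v$, compactly supported in $\partial\Omega\times[0,\varepsilon)$, with the same boundary value $f$. By \eqref{green} and \eqref{approx}, both $\EE_g(v,\tilde v)$ and $\EE_{\tilde g}(\tilde v,v)$ differ by $O(N^{-k})$ from $\int_{\partial\Omega}\langle\Xi_gf,f\rangle\,dS$. This number is real, being equal to $\EE_g(u_f,u_f)$. As $\EE_{\tilde g}$ is Hermitian,
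\begin{equation}\label{small}
\EE_{\tilde g}(v,\tilde v)-\EE_g(v,\tilde v)=O(N^{-k}).
\end{equation}

\smallskip
\emph{Step 3. The leading term of their difference.} Since $z\cdot a=0$, we have $w_a=\chi ze^{-\tau s}$. Put $\phi=\chi e^{iN\psi-\tau s}$, move the indices of $z$ and $h$ with $g(x',0)$, and sum over repeated indices. Both $u=v$ and $u=\tilde v$ satisfy
\[
u^m=\phi z^m+\OO(N^{-1}),\qquad \partial_ju^m=N\phi\,z_jz^m+\OO(1).
\]
We insert this in the formula $2(\Def_gu)_{jl}=u^m\partial_mg_{jl}+g_{lm}\partial_ju^m+g_{jm}\partial_lu^m$. For either metric we get
\begin{equation}\label{strain}
(\Def u)_{jl}=N\phi\,z_jz_l+\OO(1),\qquad \dv u=\OO(1),
\end{equation}
the latter because $z\cdot z=0$. The formula is linear in the metric, so it also gives
\[
\Def_{\tilde g}u-\Def_gu=N^{1-k}\phi\,\gamma+\OO(N^{-k}),\qquad
2\gamma_{jl}=-\tau ks^{k-1}h_{jl}+s^k(z_jh_{lm}+z_lh_{jm})z^m .
\]
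The other ingredients of the energy change as follows:
\[
\tilde g^{jl}-g^{jl}=-t^k\big(h^{jl}+O(t)\big),\qquad
\frac{\sqrt{\det\tilde g}}{\sqrt{\det g}}=1+\frac{t^k}{2}\big(\tr h+O(t)\big),
\]
\[
\dv_{\tilde g}u-\dv_gu=u^m\partial_m\log\frac{\sqrt{\det\tilde g}}{\sqrt{\det g}}=\OO(N^{1-k}).
\]
The integrand of $\EE_g(v,\tilde v)$ is
\[
\Big(2\mu\,g^{jm}g^{lq}(\Def_gv)_{jl}\overline{(\Def_g\tilde v)_{mq}}+\lambda\dv_gv\,\overline{\dv_g\tilde v}\Big)\sqrt{\det g}.
\]
Replace $g$ by $\tilde g$ in one factor at a time. By \eqref{strain}, the $\lambda$-term changes only by $\OO(N^{1-k})$. The $\mu$-term changes by
\[
2\mu N^{2-k}|\phi|^2(I_1+I_2+I_3)\sqrt{\det g_0}+\OO(N^{1-k}),
\]
where $I_1$ comes from the volume element, $I_2$ from the two inverse metrics and $I_3$ from the two strains. As $h(z,\bar z)=h(\xi,\xi)=-h(\bar z,\bar z)$, they are
\begin{align*}
I_1&=\tfrac12s^k(\tr h)(z\cdot\bar z)^2=2\tau^4s^k\tr h,\\
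I_2&=-2s^kh(z,\bar z)(z\cdot\bar z)=-4\tau^2s^kh(\xi,\xi),\\
I_3&=2\operatorname{Re}\gamma(\bar z,\bar z)=\tau ks^{k-1}h(\xi,\xi)+4\tau^2s^kh(\xi,\xi).
\end{align*}
We integrate, using $|\phi|^2=\chi^2e^{-2\tau s}$, $dt=ds/N$ and $\int_0^\infty s^je^{-2\tau s}ds=j!\,(2\tau)^{-j-1}$. The result is
\begin{equation}\label{key}
\lim_{N\to\infty}N^{k-1}\big(\EE_{\tilde g}(v,\tilde v)-\EE_g(v,\tilde v)\big)
=\mu\,k!\int_U\chi^2(2\tau)^{1-k}\big(|\xi|^2\tr h+h(\xi,\xi)\big)\,dS .
\end{equation}
By \eqref{small} the limit is zero. Since $U$, $\chi$ and $\psi$ are arbitrary, $|\xi|^2\tr h+h(\xi,\xi)=0$ for all $\xi\in T\partial\Omega$. Summing over an orthonormal basis gives $n\tr h=0$, and then $h=0$.
\end{proof}

\section{Determining the metric on the whole manifold}

From now on $\bar\Omega$ and the metrics are real-analytic.

\begin{lemma}\label{uc}
Let $V$ be a connected open subset of $\bar\Omega$ which meets $\partial\Omega$. If $w\in C^\infty(V)$ satisfies $\LL_gw=0$ in $V$ and $w=T_gw=0$ on $V\cap\partial\Omega$, then $w=0$.
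\end{lemma}

\begin{proof}
In a chart at a point of $V\cap\partial\Omega$, extend $g$ analytically across the boundary and extend $w$ by zero. By \eqref{green} the extension is a weak solution. By (E2) it is analytic, so it vanishes near that point. Since $w$ is analytic on the connected set $V\cap\Omega$, it vanishes identically.
\end{proof}

The next lemma is proved by the duality argument familiar from Runge approximation (cf.\ \cite{LLS}).

\begin{lemma}\label{sep}
Let $\sigma:B\to B'$ be an isometry between open subsets of $(\Omega,g)$ such that $\sigma_*u_f=u_f$ on $B'$ for every $f$. Then $\sigma$ is the identity.
\end{lemma}

\begin{proof}
Suppose $\sigma(x)\ne x$. After shrinking, $B$ and $B'$ are small geodesic balls about $x$ and $\sigma(x)$ with disjoint closures in $\Omega$. Since $n\ge2$, the set $V=\bar\Omega\setminus\overline{B\cup B'}$ is connected.

Let $F$ be any smooth vector field with compact support in $B$. By (E1) we can solve $\LL_gw=F-\sigma_*F$ with $w|_{\partial\Omega}=0$. For every $f$, Green's formula and the hypothesis give
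\[
\int_{\partial\Omega}\langle T_gw,f\rangle\,dS=\int_B\langle F,u_f\rangle\,dV-\int_{B'}\langle\sigma_*F,\sigma_*u_f\rangle\,dV=0 .
\]
So $T_gw=0$, and $w=0$ on $V$ by Lemma \ref{uc}. In particular $w$ and $\nabla w$ vanish on $\partial B$, and therefore
\[
\int_B\langle F,u_f\rangle\,dV=\int_B\langle\LL_gw,u_f\rangle\,dV=\int_B\langle w,\LL_gu_f\rangle\,dV=0 .
\]
Thus every $u_f$ vanishes on $B$, hence on $\Omega$ by (E2). This is absurd for $f\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde u_f$ be the solution for $\tilde g$ with boundary value $Jf$. Say that $x\in\Omega$ is \emph{matched} with $\tilde x\in\Omega$ if there is an analytic diffeomorphism $\Phi$ between neighborhoods of these points such that
\begin{equation}\label{match}
\Phi(x)=\tilde x,\qquad\Phi^*\tilde g=g,\qquad\Phi^*\tilde u_f=u_f\quad\text{for all }f .
\end{equation}
If $x_1$ and $x_2$ are matched with the same point by $\Phi_1$ and $\Phi_2$, then $x_1=x_2$, by Lemma \ref{sep} applied to $\Phi_2^{-1}\circ\Phi_1$. The same holds with the two metrics exchanged. Hence matching defines an injective map $\varrho:W\to\Omega$ on the set $W$ of matched points. The set $W$ is open, and near each of its points $\varrho$ coincides with the map $\Phi$ in \eqref{match}.

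\smallskip
\emph{Step 1. Points near the boundary are matched.} Let $\mathcal C$ and $\tilde{\mathcal C}$ be the collars of width $\varepsilon$ for $g$ and $\tilde g$. Let $\varrho_0:\mathcal C\to\tilde{\mathcal C}$ be the map which is the identity in boundary normal coordinates. These coordinates are analytic, so Proposition \ref{jet} shows that $\varrho_0$ is an analytic isometry, with $d\varrho_0=J$ on $\partial\Omega$. By \eqref{equal}, the solution $u_f-\varrho_0^*\tilde u_f$ has zero displacement and zero traction on $\partial\Omega$. By Lemma \ref{uc} it vanishes on every component of $\mathcal C$. Thus $\mathcal C\cap\Omega\subset W$, and $\varrho=\varrho_0$ there.

\smallskip
\emph{Step 2. All points are matched.} Let $K,\tilde K\subset\Omega$ be the complements of the two collars of width $\varepsilon/2$. By Step 1 and injectivity, $\varrho(W\cap K)\subset\tilde K$. These complements are compact. So there is $r>0$ such that the exponential maps of $g$ at points of $K$, and of $\tilde g$ at points of $\tilde K$, are analytic diffeomorphisms from the tangent balls of radius $r$ onto the metric balls of radius $r$, and the latter lie in $\Omega$.

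For $x\in W\cap K$ consider the analytic diffeomorphism
\[
\Phi=\widetilde{\exp}_{\varrho(x)}\circ d\varrho_x\circ\exp_x^{-1}:\ B_g(x,r)\longrightarrow B_{\tilde g}(\varrho(x),r).
\]
It equals $\varrho$ near $x$, because isometries commute with exponential maps. So $\Phi^*\tilde g=g$ and $\Phi^*\tilde u_f=u_f$ near $x$. By (E2) both sides of these identities are analytic, and they hold on the whole ball. Thus $B_g(x,r)\subset W$.

A limit point of $W$ in $\Omega$ lies either in $\mathcal C$ or in the interior of $K$. In the second case it is within distance $r$ of a point of $W\cap K$. In both cases it belongs to $W$. Since $\Omega$ is connected, $W=\Omega$. Exchanging $g$ and $\tilde g$ shows that $\varrho$ is onto.

So $\varrho:(\Omega,g)\to(\Omega,\tilde g)$ is a bijective analytic isometry which equals $\varrho_0$ near the boundary. It extends by $\varrho_0$ to the required diffeomorphism of $\bar\Omega$.
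\end{proof}

\begin{remark}
For the Laplacian, the same first variation of the energy gives $|\xi|^2\tr h-h(\xi,\xi)$. This vanishes identically when $n=2$, which reflects conformal invariance. Because of the plus sign in \eqref{key}, the map \eqref{dn} has no such invariance, even when $\lambda+\mu=0$.
\end{remark}

\end{document}
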